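# Scale operators for spectrally negative Markov additive processes with an arbitrary modulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the scale matrix theorem of Ivanovs and Palmowski from finite Markov chains to general strong Markov modulators. Under two mild standing assumptions, we give necessary and sufficient conditions for a scale operator to exist. We verify them for a large class of processes of unbounded variation, with no condition on the dynamics of the modulator. The scale operator is generally unbounded, but it has a bounded positive inverse and solves the two-sided exit problem exactly. In that class it is characterised by an asymptotic Laplace transform.

## 1. Known results and what is new

Let $(X,J)$ be a Markov additive process (MAP) whose additive part $X$ has no positive jumps. Let $Q(x,a)$ be the operator giving the law of $J$ when $X$, started at $x$, leaves $(0,a]$ at the top.

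For a finite Markov chain $J$, Ivanovs and Palmowski [3, Theorem 1], building on [5], constructed invertible matrices $W(x)$ with
$$Q(x,a)=W(x)W(a)^{-1},\qquad \int_0^\infty e^{-\alpha x}W(x)\,dx=F(\alpha)^{-1},\qquad W(x)=e^{-\Lambda x}L(x).\tag{1}$$
Here $F$ is the matrix exponent, $e^{\Lambda x}$ is the first passage semigroup, and $L(x)$ is the expected occupation density at $0$ before passage over $x$. The later developments [1, 2] keep the modulator finite. Scalar scale functions for real-valued Markov processes are constructed in [10].

The most general extension of (1) that I know is Noba's 2026 theorem [11]. For a positive discount rate, it gives invertible scale operators on $C_0(E)$, the first two identities in (1), and the killed potential. It assumes that $(X,J)$ is Feller and that:

- $J$ is an invertible deterministic flow with jumps at a bounded rate;
- $X$ is a positive drift with negative jumps at a bounded rate.

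Its proof extends the first passage semigroup to a group.

That approach cannot work in general. Let $X$ be a Brownian motion and $J$ an independent Brownian motion on the circle. On the function $\cos(nj)$, the operator $F(\alpha)$ acts as $(\alpha^2-n^2)/2$, and $Q(x,a)$ acts as $\sinh(nx)/\sinh(na)$. So $F(\alpha)^{-1}$ exists on no right half-plane, and $Q(x,a)$ is not a quotient of bounded, boundedly invertible operators.

The new results are as follows.

1. Theorem 1 is an exact existence criterion for scale operators, with extensions of all three identities in (1). It needs no Feller property, group property, bounded variation, finite activity or discounting.
2. Theorems 2 and 3 verify the criterion from the exponent $F$. They cover Brownian, stable and other components of unbounded variation, with arbitrary modulators, including diffusions correlated with $X$.
3. Theorem 3 recovers $W$ and its domain from $F^{-1}$, even when the usual Laplace transform does not exist.
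4. Corollary 4 shows that unbounded variation is the exact threshold. A spectrally negative Lévy process has a scale operator for every independent modulator if and only if it has unbounded variation.

**Credit for ideas.** Viewing $W^{-1}$ as an excursion intensity comes from Lévy theory and exit systems [4, 8, 10, 11]. The differentiation in Proposition 11 is the classical argument for Motoo's theorem. Phragmén–Lindelöf proofs of backward uniqueness appear in [6], and asymptotic Laplace transforms in [7, 9]. The damping in (5) is in the spirit of Abel–Lidskii summation.

## 2. Setting and results

### The process

Let $E$ be a Polish space. Let $Z=(X,J)$ be a canonical right-continuous strong Markov process on $\mathbb R\times E$, with Borel transition function, right-continuous filtration, lifetime $\zeta>0$ and laws $\mathbb P_{x,j}$. We assume that $(X-x,J)$ has law $\mathbb P_{0,j}$ under $\mathbb P_{x,j}$. We also assume that $X$ is càdlàg on $[0,\zeta)$ with no positive jumps.

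Functions of the process vanish after $\zeta$, and passage times not attained before $\zeta$ are infinite. As in [3], discounting is treated as killing. We write $\mathbb E_x[\cdot]$ for the function $j\mapsto\mathbb E_{x,j}[\cdot]$. Put
$$\tau_a=\inf\{t\ge0:X_t>a\},\qquad \sigma_y=\inf\{t\ge0:X_t\le y\},\qquad \underline X_t=\inf_{r\le t}X_r .$$
The paths of $X$ are lower semicontinuous, so $\{\sigma_y\le t\}=\{\underline X_t\le y\}$ for $t<\zeta$. The standing assumptions are:

**(A1)** For every $j$, $\mathbb P_{0,j}$-a.s., $\tau_0=0$ and $\int_0^\zeta 1\{X_t=\underline X_t\}\,dt=0$.

**(A2)** For some $t_0$, $\inf_j\mathbb P_{0,j}(\tau_1\wedge\zeta\le t_0)>0$.

Assumption (A1) replaces the assumption in [3] that no phase has nonincreasing paths. Assumption (A2) is automatic under discounting.

Let $\mathcal B$ be the bounded Borel functions on $E$, with the supremum norm. For $y\ge0$, $a>0$ and $x\le a$, define
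$$T_yg=\mathbb E_0[g(J_{\tau_y});\tau_y<\infty],\qquad Q(x,a)g=\mathbb E_x[g(J_{\tau_a});\tau_a<\sigma_0].$$
Then $T$ is a semigroup. The exit operator that allows $X$ to touch $0$ is the pointwise limit of $Q(x+\varepsilon,a+\varepsilon)$ as $\varepsilon\downarrow0$.

We use two Banach spaces. The first is
$$\mathcal C=\{g\in\mathcal B: T_yg\to g\text{ pointwise as }y\downarrow0\}.$$
By (A1) it contains $C_b(E)$, so it determines measures on $E$. Call $f\in\mathcal B$ *null* if $\int_0^\zeta|f(J_t)|\,dt=0$ a.s. for every starting point. The second space, $\mathcal Y$, is $\mathcal B$ modulo null functions. For finite $E$, both spaces are $\mathbb R^E$.

### Scale operators

For a function $u$ of $(x,j)$, write $u(x)=u(x,\cdot)$, $\bar u(x)=\int_{-\infty}^xu(y)\,dy$ and $\hat u(\alpha)=\int e^{-\alpha x}u(x)\,dx$.

Let $u,m$ be Borel and bounded on $(-\infty,a]\times E$. We say that *$\mathcal Au=m$ below $a$* if
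$$\mathbb E_xu(Z_\rho)=u(x)+\mathbb E_x\int_0^\rho m(Z_r)\,dr\tag{2}$$
for all $x\le a$ and all bounded stopping times $\rho\le\tau_a$.

Call $w:(-\infty,a]\times E\to\mathbb R$ *admissible* if it is bounded, Borel, left-continuous in $x$, and zero for $x\le0$. An admissible $w$ is a *solution below $a$ with datum $f\in\mathcal Y$* if
$$\mathcal A\bar w=1_{\{x>0\}}f\quad\text{below }a.$$
This is the integrated form of $\mathcal Aw=\delta_0f$, whose Laplace transform is $F(\alpha)\hat w(\alpha)=f$. Let $D_a\subset\mathcal Y$ be the set of data for which a solution below $a$ exists. Restrictions of solutions are solutions, so $D_a\subset D_x$ for $0<x\le a$.

**Definition.** The MAP *has a scale operator* if, for every $a>0$, the solution with datum $f\in D_a$ is unique and $W(a)f:=w(a)$ is a bijection from $D_a$ onto $\mathcal C$. We set $W(x)=0$ for $x\le0$.

Fix $a>0$. Let $\mathcal U_y$ be the set of starting times of upcrossings of $[y,y+a]$. That is, $r\in\mathcal U_y$ if $X_r=y$, the time $r'=\inf\{t\ge r:X_t>y+a\}$ is finite, and $X>y$ on $(r,r']$. Define the random measure
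$$\Xi_a^g=\int_{\mathbb R}dy\sum_{r\in\mathcal U_y}g(J_{r'})\,\delta_r .$$
It has no atoms, because each $r$ belongs to at most one $\mathcal U_y$. Consider two conditions.

**(I)** $T_a$ is injective on $\mathcal C$ for every $a>0$.

**(U)** For every $a>0$ there is $C_a$ with $\mathbb E_{0,j}\,\Xi_a^1[0,t)\le C_at$ for all $j$ and $t$.

Finally, put $P_t(\alpha)f=\mathbb E_0[e^{\alpha X_t}f(J_t)]$. We write $F(\alpha)v=f$ if $P_t(\alpha)v-v=\int_0^tP_r(\alpha)f\,dr$ for all $t$. Statements about transforms use a moment condition.

**(M)** For every large real $s$ there is $\lambda_s\ge0$ with $\|P_t(s)\|\le e^{\lambda_st}$ for all $t$.

Under (M), $e^{sX_t-\lambda_st}$ is a supermartingale, so
$$\mathbb P_{0,j}(\tau_y\le t)\le e^{\lambda_st-sy}.\tag{3}$$

**Theorem 1.** *Assume (A1) and (A2). The MAP has a scale operator if and only if (I) and (U) hold. In that case the following are true for $0<x\le a$.*

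*(a) $W(a)$ is closed. Its inverse is bounded and positive, and $W(a)^{-1}g=\lim_n n\,\mathbb E_0\Xi_a^g[0,1/n)$ off a null set.*

*(b) $Q(x,a)=W(x)W(a)^{-1}$ on all of $\mathcal C$.*

*(c) $W(x)=T_x^{-1}L(x)$ on $D_x$, where*
$$L(x)f=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\,\mathbb E_0\int_0^{\tau_x}1\{0<X_t\le\varepsilon\}f(J_t)\,dt.$$

*(d) For $f\in D_a$, as measures in $y\in(0,a]$,*
$$\mathbb E_x\int_0^{\tau_a\wedge\sigma_0}1\{X_t\in dy\}f(J_t)\,dt=\big[W(x)W(a)^{-1}W(a-y)-W(x-y)\big]f\,dy .$$

*(e) Assume also (M). Let $w$ be admissible below every level and exponentially bounded. Then $f\in\bigcap_aD_a$ and $w=W(\cdot)f$ if and only if $F(s)\hat w(s)=f$ for all large $s$.*

*If (I) fails, some $Q(x,a)$ with $0<x<a$ is not injective. Then (b) is impossible for any family of injective operators, however normalised.*

### Conditions on the exponent

Let $\psi_0$ be the Laplace exponent of a Lévy process with no positive jumps whose paths are not nonincreasing. The next condition concerns only $F(s)1$, the local Laplace exponent of $X$.

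**(C)** Condition (M) holds and, for all large $s$,
$$F(s)1=\psi_0(s)\big(c+\hat k(s)\big).$$
Here $c:E\to[c_1,c_2]\subset(0,\infty)$ and $k:(0,\infty)\times E\to\mathbb R$ are Borel, $|k(x,j)|\le k_*(x)$, and $\hat k_*(s)<\infty$ for large $s$.

**Theorem 2.** *Condition (C) implies (A1), (A2) and (U). Thus, under (C), a scale operator exists if and only if (I) holds.*

Now let $\psi$ be the exponent of a spectrally negative Lévy process with *unbounded variation* and nonnegative mean. Write $\alpha=s+\mathrm i\theta$.

**(D)** There are $K\ge0$ and $s_0>0$ such that, for $t\ge0$ and $s\ge s_0$,
$$\|P_t(\alpha)\|\le\exp\{t\operatorname{Re}\psi(\alpha)+Kt\,\psi(s)\}.$$

This implies (M), with $\lambda_s=(K+1)\psi(s)$. On the set
$$S=\{\alpha: s\ge s_0,\ \operatorname{Re}\psi(\alpha)\le-(K+1)\psi(s)\}$$
we have $\|P_t(\alpha)\|\le e^{-t\psi(s)}$. Hence $F(\alpha)^{-1}=-\int_0^\infty P_t(\alpha)\,dt$ exists on $S$.

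**Theorem 3.** *Assume (A1), (A2) and (D). Then (I) holds. Moreover, an admissible $w$ is a solution below $a$ with datum $f$ if and only if, for some constant $C$,*
$$\Big\|\int_0^ae^{-\alpha x}w(x)\,dx-F(\alpha)^{-1}f\Big\|\le C|\alpha|\,e^{-a\operatorname{Re}\alpha}\qquad(\alpha\in S).\tag{4}$$

*Suppose also that $S$ contains $\Sigma=\{s\ge s_0,\ |\arg\alpha|\ge\vartheta\}$ for some $\vartheta\in(0,\pi/2)$. This is so when $\psi(\alpha)=b\alpha^p$ with $1<p\le2$. Fix $1<\gamma<\pi/(2\vartheta)$. Then every solution satisfies, for $0<x\le a$ and pointwise on $E$,*
$$\int_0^x\frac{(x-y)^2}{2}\,w(y)\,dy=\frac1{2\pi\mathrm i}\lim_{\varepsilon\downarrow0}\Big(\int_{\Gamma_0}G(\alpha)\,d\alpha+\int_{\Gamma_1}e^{-\varepsilon\alpha^\gamma}G(\alpha)\,d\alpha\Big),\tag{5}$$
*where $G(\alpha)=\alpha^{-3}e^{\alpha x}F(\alpha)^{-1}f$. Here $\Gamma_0$ consists of the two vertical half-lines of $\partial\Sigma$, oriented upwards. The contour $\Gamma_1$ consists of the two oblique half-lines, the lower oriented outwards and the upper inwards.*

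**Corollary 4.**

*(i) Suppose (C) holds with $\psi_0$ of unbounded variation. Suppose that in law $(X,J)=(X'+\xi,J)$, where $\xi$ is a Lévy process with exponent $\psi_0$, independent of $(X',J)$. Then (D) holds, a scale operator exists, and Theorems 1 and 3 apply.*

*(ii) Let $X$ be a Lévy process with no positive jumps whose paths are not nonincreasing. Then $(X,J)$ has a scale operator for every independent unkilled modulator $J$ if and only if $X$ has unbounded variation.*

Condition (C) is preserved when $\psi_0$ is multiplied by a positive constant, so the independent part in (i) may be arbitrarily small. Explicit models are given in Section 7.

Parts (c) and (d) of Theorem 1 are asserted on the domain of $W$, which (4) characterises. We do not claim that this domain is dense. The exit identity (b) has no such restriction.

## 3. Three general lemmas

These lemmas do not use (A1) or (A2).

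Assume (M), and let $u,m$ be Borel functions bounded by $Ce^{sx}$ for some large $s$. Put
$$e_t(x)=\mathbb E_xu(Z_t)-u(x)-\mathbb E_x\int_0^tm(Z_r)\,dr .$$
If $e_t\equiv0$ for all $t$, then (2) holds for every bounded stopping time $\rho$. Indeed, for $\rho\le t$, the strong Markov property gives $\mathbb E[u(Z_t)-\int_\rho^tm(Z_r)\,dr\mid\mathcal F_\rho]=u(Z_\rho)$.

When the transforms of $u$ and $m$ converge absolutely and boundedly in $j$, Fubini's theorem gives
$$\hat e_t(\alpha)=P_t(\alpha)\hat u(\alpha)-\hat u(\alpha)-\int_0^tP_r(\alpha)\hat m(\alpha)\,dr.\tag{6}$$

**Lemma 5.** *Assume (M). Let $u,m$ be Borel, left-continuous in $x$, zero on a left half-line, and exponentially bounded uniformly in $j$. Then $\mathcal Au=m$ below every level if and only if $F(s)\hat u(s)=\hat m(s)$ for all large $s$.*

*Proof.* The function $e_t$ is left-continuous by dominated convergence. By (6) and uniqueness of two-sided Laplace transforms, the transform identity is equivalent to $e_t\equiv0$ for all $t$. This implies (2), as just noted. Conversely, take $\rho=t\wedge\tau_a$ in (2) and let $a\to\infty$. The contribution of $\{\tau_a\le t\}$ vanishes by (3), so $e_t\equiv0$. ∎

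Call a nonnegative atomless random measure on $[0,\zeta)$ *homogeneous* if it is a measurable functional of the path, commutes with time shifts, and is unchanged by translations of $X$. Examples are $\Xi_a^g$ and $f(J_t)\,dt$, for $f,g\ge0$.

**Lemma 6.** *Let $\Theta_1,\Theta_2$ be homogeneous and $\rho^*=\tau_a\wedge\sigma_0$. Suppose that $\mathbb E_{a/2}\Theta_1[0,t\wedge\rho^*)\le\mathbb E_{a/2}\Theta_2[0,t\wedge\rho^*)$ for all $t$. Then $\mathbb E_0\Theta_1[0,t)\le\mathbb E_0\Theta_2[0,t)$ for all $t$.*

*Proof.* Let $\rho_0=0$, and let $\rho_{n+1}$ be the first time after $\rho_n$ at which $X-X_{\rho_n}$ leaves $(-a/2,a/2]$. These times do not accumulate before $\zeta$, since $X$ is càdlàg. On $\{\rho_n<t\}$, apply the strong Markov property at $\rho_n$ and the hypothesis with time $t-\rho_n$. This compares the expected masses of $[\rho_n,\rho_{n+1}\wedge t)$. Sum over $n$. ∎

**Lemma 7.** *Let $g\in\mathcal B$, $h=Q(\cdot,a)g$ and $x\le a$. For every bounded stopping time $\rho\le\tau_a$,*
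$$\mathbb E_x\int_{[0,\rho)}1\{X_r>0\}\,\Xi_a^g(dr)=\int_0^\infty\mathbb E_x[h(X_\rho-y,J_\rho);\sigma_y\le\rho]\,dy=\mathbb E_x\bar h(Z_\rho)-\bar h(x).$$

*Proof.* We may assume $g\ge0$. Fix $y>0$ and put $\tau=\tau_{a+y}\ge\rho$. Let $A=\{\tau<\infty,\ X>y\text{ on }[\rho,\tau]\}$. By the strong Markov property,
$$h(X_\rho-y,J_\rho)=\mathbb E_x[g(J_\tau)1_A\mid\mathcal F_\rho].$$
The event $A\cap\{\sigma_y>\rho\}$ equals $\{\tau<\sigma_y\}$, and contributes $h(x-y)$ to the expectation.

On $A\cap\{\sigma_y\le\rho\}$, lower semicontinuity gives a last time $r<\rho$ with $X_r\le y$. Right-continuity gives $X_r=y$. So $r\in\mathcal U_y$ and $r'=\tau$. Conversely, any $r\in\mathcal U_y\cap[0,\rho)$ has $r'=\tau$ and arises in this way. Therefore
$$\mathbb E_x\sum_{r\in\mathcal U_y,\ r<\rho}g(J_{r'})=\mathbb E_x[h(X_\rho-y,J_\rho);\sigma_y\le\rho]=\mathbb E_xh(X_\rho-y,J_\rho)-h(x-y).$$
Integrate over $y>0$. ∎

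## 4. Proof of Theorem 1

Assume (A1) and (A2). Iterating (A2) gives $t_a,p_a>0$ with $\mathbb P_{x,j}(\tau_a\wedge\zeta\le t_a)\ge p_a$ for all $x\ge0$ and all $j$. Apply this at successive entrance times to $(0,\infty)$, spaced at least $t_a$ apart. It follows that the set
$$\{t<\tau_a\wedge\zeta:X_t>0\}$$
is covered by intervals of length $t_a$ whose number has a geometric tail. So this set is a.s. bounded, and its measure is integrable. This justifies the limits $t\to\infty$ below.

**Lemma 8.** *For $g\in\mathcal B$ and $a>0$, $Q(a-\varepsilon,a)g-T_\varepsilon g\to0$ pointwise as $\varepsilon\downarrow0$. For $g\in\mathcal C$, the function $Q(\cdot,a)g$ is admissible.*

*Proof.* For $\varepsilon<a/2$, the difference is at most $\|g\|\,\mathbb P_0(\sigma_{-a/2}\le\tau_\varepsilon)$. This tends to $0$, because $\tau_\varepsilon\downarrow\tau_0=0$.

By translation and the strong Markov property,
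$$Q(x-\varepsilon,a)g=\mathbb E_x\big[Q(a-\varepsilon,a)g(J_{\tau_a});\tau_a<\sigma_\varepsilon\big].$$
As $\varepsilon\downarrow0$, the events $\{\tau_a<\sigma_\varepsilon\}$ increase to $\{\tau_a<\sigma_0\}$. For $g\in\mathcal C$, left-continuity follows by bounded convergence. ∎

**Proposition 9.** *Let $w$ be a solution below $a$ with datum $f$. Then $w$ determines $f\in\mathcal Y$. For $0<x\le a$,*
$$T_xw(x)=L(x)f,\qquad w(x)=Q(x,a)w(a),\qquad w(x)\in\mathcal C.$$

*Proof.* Put $w_\varepsilon(x)=\varepsilon^{-1}\int_{x-\varepsilon}^xw(z)\,dz$, so that $w_\varepsilon\to w$ boundedly. By translation invariance, for $y\ge0$,
$$\mathcal Aw_\varepsilon(\cdot-y)=\varepsilon^{-1}1_{(y,y+\varepsilon]}\,f\quad\text{below }a.$$
Take $y=0$, start at $0$, stop at $t\wedge\tau_x$ and let $t\to\infty$. This gives
$$T_xw_\varepsilon(x)=\frac1\varepsilon\,\mathbb E_0\int_0^{\tau_x}1\{0<X_t\le\varepsilon\}f(J_t)\,dt .$$
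So $L(x)f$ exists and equals $T_xw(x)$.

Next, start at $(x,j)$, take $0<y<x$, stop at $t\wedge\tau_a\wedge\sigma_y$ and let $t\to\infty$:
$$\mathbb E_{x,j}[w_\varepsilon(a-y,J_{\tau_a});\tau_a<\sigma_y]-w_\varepsilon(x-y,j)=\frac1\varepsilon\,\mathbb E_{x,j}\int_0^{\tau_a\wedge\sigma_y}1\{X_t\le y+\varepsilon\}f(J_t)\,dt .$$
A time $t$ contributes only for $y\in[X_t-\varepsilon,\underline X_t)$. Hence the absolute value of the right side, integrated over $y\in(0,x)$, is at most
$$\|f\|\,\mathbb E_{x,j}\int_0^{\tau_a\wedge\sigma_0}1\{X_t-\underline X_t<\varepsilon\}\,dt .$$
This tends to $0$ by (A1). So, for almost every $y\in(0,x)$,
$$w(x-y,j)=\mathbb E_{x,j}[w(a-y,J_{\tau_a});\tau_a<\sigma_y].$$
Letting $y\downarrow0$ through such values gives $w(x)=Q(x,a)w(a)$.

Applied below $x$, this identity reads $w(x-\varepsilon)=Q(x-\varepsilon,x)w(x)$. Lemma 8 and left-continuity give $T_\varepsilon w(x)\to w(x)$. So $w(x)\in\mathcal C$.

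Finally, suppose $w=0$. Apply Lemma 6 in both directions to $f^+(J_t)\,dt$ and $f^-(J_t)\,dt$. It gives $\mathbb E_0\int_0^tf(J_r)\,dr=0$ for all $t$. Thus $\int_0^tf(J_r)\,dr$ is a continuous martingale of finite variation. It vanishes, so $f$ is null. By linearity, $w$ determines $f$. ∎

**Proposition 10.** *Solutions are determined by their data, for every $a$, if and only if (I) holds. If (I) fails, some $Q(x,a)$ with $0<x<a$ is not injective on $\mathcal C$.*

*Proof.* A solution with datum $0$ has $w(x)\in\mathcal C$ and $T_xw(x)=0$. Under (I) it vanishes.

Conversely, suppose $T_ag=0$ with $0\ne g\in\mathcal C$. Then $T_yg=0$ for all $y\ge a$, and $w(x)=T_{a-x}g$ is admissible with $w(a)=g$. For $y\ge0$ and $\rho\le\tau_a$, the strong Markov property gives $\mathbb E_xw(X_\rho-y,J_\rho)=w(x-y)$. Integrating over $y\ge0$ shows that $w$ is a nonzero solution with datum $0$. Moreover, for $x>0$,
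$$Q(x,x+a)g=T_ag-\mathbb E_x\big[T_{x+a-X_{\sigma_0}}g(J_{\sigma_0});\sigma_0<\tau_{x+a}\big]=0 .\qquad∎$$

**Proposition 11.** *Condition (U) holds if and only if, for every $a>0$, each $g\in\mathcal C$ equals $w(a)$ for some solution $w$ below $a$.*

*Proof.* Assume (U), and first take $0\le g\in\mathcal B$. Put
$$f_n=n\,\mathbb E_0\Xi_a^g[0,1/n),\qquad f=\liminf_nf_n ,$$
so that $0\le f\le C_a\|g\|$.

Fix a starting point, and consider the measure $H\mapsto\mathbb E\int H\,d\Xi_a^g$ on the predictable $\sigma$-field. By the Markov property, it is bounded by $C_a\|g\|\,\mathbb P\otimes dt$ on predictable rectangles, and hence on all predictable sets. So it has a bounded predictable density $\pi$. The Markov property also gives
$$f_n(J_r)=\mathbb E\Big[n\int_r^{r+1/n}\pi_u\,du\ \Big|\ \mathcal F_r\Big].$$
By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $r$ the inner average tends a.s. to $\pi_r$. Conditional bounded convergence gives $f_n(J_r)\to\pi_r$ for $\mathbb P\otimes dt$-almost all $(\omega,r)$. Thus $f_n$ converges off a null set, and $f(J_r)$ is a version of the density.

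The process $1\{r<\rho,X_r>0\}$ differs from the predictable process $1\{r\le\rho,X_{r-}>0\}$ at only countably many times. Since $\Xi_a^g$ has no atoms, Lemma 7 now says that $h=Q(\cdot,a)g$ satisfies $\mathcal A\bar h=1_{\{x>0\}}f$ below $a$.

By linearity this extends to signed $g$, with $\|f\|\le C_a\|g\|$. For $g\in\mathcal C$, Lemma 8 shows that $h$ is a solution, and $h(a)=g$.

Conversely, suppose $w(a)=1$ for a solution with datum $f$. Then $w=Q(\cdot,a)1$ by Proposition 9. Comparing (2) with Lemma 7 gives
$$\mathbb E_{a/2}\Xi_a^1[0,t\wedge\rho^*)\le\|f\|\,\mathbb E_{a/2}[t\wedge\rho^*\wedge\zeta].$$
Lemma 6 gives (U). ∎

*Proof of Theorem 1.* By Proposition 9, $w(a)$ lies in $\mathcal C$ and determines $w$ and $f$. Propositions 10 and 11 therefore give the criterion and the last assertion.

The proof of Proposition 11 gives the formula for $W(a)^{-1}$ and shows that it is bounded and positive. Hence $W(a)$ is closed, which proves (a). Parts (b) and (c) are Proposition 9.

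For (d), let $0\le z\le a$. Apply (2) to $\bar w(\cdot-z)$ at $t\wedge\tau_a\wedge\sigma_0$, and let $t\to\infty$:
$$\mathbb E_x\int_0^{\tau_a\wedge\sigma_0}1\{X_t>z\}f(J_t)\,dt=\int_z^a\big[Q(x,a)w(a-y)-w(x-y)\big]dy .$$
Part (e) is Lemma 5 with $u=\bar w$ and $m=1_{\{x>0\}}f$. ∎

## 5. Proof of Theorem 2

We use the classical scale function $W_0$ of $\psi_0$ [4]. It is positive, continuous and nondecreasing on $(0,\infty)$, with Laplace transform $1/\psi_0$. We set $W_0=0$ on $(-\infty,0]$.

Let $\varphi:\mathbb R\to\mathbb R$ be left-continuous, exponentially bounded and zero on a left half-line. By (C) and Lemma 5,
$$\mathcal A(W_0*\varphi)=c\varphi+k*\varphi\quad\text{below every level}.\tag{7}$$
Convolutions are in the variable $x$. Put $\chi_\varepsilon=\varepsilon^{-1}1_{(0,\varepsilon]}$.

**Step 1: upward passage.** Fix $s$ so large that $F(s)1\ge\lambda:=c_1\psi_0(s)/2>0$. Then $P_t(s)1\ge e^{\lambda t}$, so $e^{sX_t-\lambda t}$ is a submartingale. Stopping at $t\wedge\tau_y$ gives
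$$e^{-sy}\le\mathbb P_{0,j}(\tau_y\le t)+e^{-\lambda t}\,\mathbb P_{0,j}(\tau_y>t).$$
Taking $y=0$ gives $\tau_0=0$ a.s. Taking $y=1$ and $t$ large gives (A2).

**Step 2: the reflected process.** Let $Y=X-\underline X$, which has no positive jumps. Let $\rho\le\inf\{t:Y_t>b\}$ be a bounded stopping time. Let $u=W_0*\varphi$, with $\varphi$ as in (7) and compactly supported.

Apply (2) to $u(\cdot-y)$ at the times $\rho$ and $\rho\wedge\sigma_y$, and subtract:
$$\mathbb E[u(X_\rho-y)-u(X_{\sigma_y}-y);\sigma_y\le\rho]=\mathbb E\int_0^\rho1\{\underline X_r\le y\}\,(c\varphi+k*\varphi)(X_r-y,J_r)\,dr .$$
Integrate over $y\in\mathbb R$:
$$\mathbb E\bar u(Y_\rho)-\int\mathbb E[u(X_{\sigma_y}-y);\sigma_y\le\rho]\,dy=\mathbb E\int_0^\rho(c\bar\varphi+k*\bar\varphi)(Y_r,J_r)\,dr.\tag{8}$$
The first and last terms converge absolutely, because $Y\le b$ up to $\rho$. Hence so does the middle term.

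First take $\varphi=\chi_\varepsilon(\cdot+\varepsilon)-\chi_\varepsilon$. Then $\bar\varphi(z)=(1-|z|/\varepsilon)^+$. Also $u\ge0$, since $W_0$ is nondecreasing. On $[0,b]$, both $\bar u=W_0*\bar\varphi$ and $k_**\bar\varphi$ tend uniformly to $0$ as $\varepsilon\downarrow0$. So (8) gives
$$\mathbb E\int_0^\rho1\{Y_r=0\}\,dr=0 .$$
Letting $b$ and the bound on $\rho$ increase completes the proof of (A1).

Next take $\varphi=\chi_\varepsilon$. Then $u=0$ on $(-\infty,0]$, so the middle term of (8) vanishes. Also $0\le\bar\varphi\le1_{(0,\infty)}$. Letting $\varepsilon\downarrow0$ gives
$$\mathbb E\,\overline{W}_0(Y_\rho)\le\Big(c_2+\int_0^bk_*\Big)\mathbb E[\rho\wedge\zeta].\tag{9}$$

**Step 3: a barrier.** Put $\kappa=k_*/c_1$ and $\ell=\sum_{n\ge1}\kappa^{*n}$. The transform of $\ell$ is finite for large $s$, and $\ell=\kappa+\kappa*\ell$. For $\varphi=\chi_\varepsilon-\ell*\chi_\varepsilon$ we have
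$$c\varphi+k*\varphi\le c\chi_\varepsilon-c_1\,\ell*\chi_\varepsilon+c_1\,\kappa*(\chi_\varepsilon+\ell*\chi_\varepsilon)=c\chi_\varepsilon .$$
So $u=W_0*\varphi$ satisfies $\mathcal Au\le0$ for $x>\varepsilon$.

Choose $a_0>0$ with $\int_0^{a_0}\ell\le1/2$. The function $V=W_0*\chi_\varepsilon$ is nondecreasing and vanishes on $(-\infty,0]$. Since $u=V-\ell*V$, we get $V/2\le u\le V$ on $(-\infty,a_0]$.

For $\varepsilon<x\le a\le a_0$, stop at $t\wedge\tau_a\wedge\sigma_\varepsilon$ and let $t\to\infty$. This gives $\tfrac12V(a)\,\mathbb P_x(\tau_a<\sigma_\varepsilon)\le V(x)$. Letting $\varepsilon\downarrow0$,
$$Q(x,a)1\le2W_0(x)/W_0(a).\tag{10}$$

**Step 4: condition (U).** Let $a\le a_0$, start at $a/2$, and take $\rho=t\wedge\tau_a\wedge\sigma_0$. Then $Y\le a$ up to $\rho$. By Lemma 7, (10) and (9),
$$\mathbb E_{a/2}\Xi_a^1[0,\rho)\le\frac2{W_0(a)}\,\mathbb E_{a/2}\overline W_0(Y_\rho)\le C_a\,\mathbb E_{a/2}[\rho\wedge\zeta],$$
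with $C_a$ independent of $j$ and $t$. Lemma 6 gives (U) for $a\le a_0$. Since $\Xi_a^1$ decreases in $a$, (U) holds for every $a$. ∎

## 6. Proof of Theorem 3

Integration by parts in the Lévy–Khintchine formula gives $\psi(\alpha)=\alpha\phi(\alpha)$, where
$$\phi(\alpha)=m_0+\tfrac12v_0\alpha+\int_0^\infty(1-e^{-\alpha y})\,\nu(y,\infty)\,dy .$$
Here $m_0\ge0$ is the mean, $v_0\ge0$ is the Gaussian variance, and $\nu$ is the Lévy measure of the downward jumps. It follows that
$$\operatorname{Re}\phi(\alpha)\ge\phi(s)>0,\qquad\psi(2s)\le4\psi(s).$$
Unbounded variation says exactly that $\phi(s)\to\infty$ as $s\to\infty$. This is what makes $S$ large enough for the next lemma.

**Lemma 12.** *Let $\mu$ be a finite signed measure on $(-\infty,b]$. If $|\int e^{\alpha y}\mu(dy)|\le C|\alpha|$ on $S$, then $\mu$ vanishes on $(0,\infty)$.*

*Proof.* The function $\Phi(\alpha)=\alpha^{-1}\int e^{\alpha y}\mu(dy)$ is holomorphic for $s>0$. It is $O(e^{bs})$ for $s\ge s_0$, and it is bounded by some $C'$ on $S\cup\{s=s_0\}$. We show that $|\Phi|\le C'$ on the open set $\Omega=\{s>s_0\}\setminus S$.

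Put $N=K+2$. Take $\alpha\in\Omega$ with $\theta\ge0$, and set
$$\delta=\pi/2-\arg\alpha\in(0,\pi/2],\qquad\beta=\arg\phi(\alpha)\in(-\pi/2,\pi/2).$$
Suppose $\beta\ge N\delta$. Then $\theta>0$, and convexity of the tangent gives $\tan\beta\ge N\tan\delta=Ns/\theta$. Hence
$$\operatorname{Re}\psi(\alpha)=s\operatorname{Re}\phi(\alpha)-\theta\operatorname{Im}\phi(\alpha)\le-(N-1)s\operatorname{Re}\phi(\alpha)\le-(K+1)\psi(s).$$
This contradicts $\alpha\notin S$. So $\beta<N\delta$.

Consequently $H(\alpha)=\alpha\,\phi(\alpha)^{1/(2N)}$ has argument in $(-\pi/4,\ \pi/2-\delta/2)$. The cosine of this argument is at least $\sin(\delta/2)\ge s/(2|\alpha|)$. By conjugation symmetry and continuity,
$$\operatorname{Re}H(\alpha)\ge\tfrac12\,s\,\phi(s)^{1/(2N)}\quad\text{on }\overline\Omega .$$

Since $\phi(s)\to\infty$, the function $\Phi e^{-\varepsilon H}$ is bounded on $\Omega$ for every $\varepsilon>0$. Thus $\Phi e^{-\varepsilon H}/(1+\varepsilon\alpha)$ tends to $0$ at infinity in $\Omega$, and has modulus at most $C'$ on $\partial\Omega$. Apply the maximum principle and let $\varepsilon\downarrow0$. This gives $|\Phi|\le C'$ on the whole half-plane $s\ge s_0$.

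For $z\ge0$ and $s\ge s_0$, Laplace inversion gives
$$\int\big((y-z)^+\big)^2\mu(dy)=\frac1{\pi\mathrm i}\int_{s-\mathrm i\infty}^{s+\mathrm i\infty}e^{-\alpha z}\,\Phi(\alpha)\,\frac{d\alpha}{\alpha^2}.$$
The right side is $O(1/s)$. So the left side vanishes for all $z\ge0$, which proves the lemma. ∎

Write $\hat w_a(\alpha)=\int_0^ae^{-\alpha x}w(x)\,dx$.

**Solutions satisfy (4).** Let $u(x)=\bar w(x\wedge a)$ and $m=1_{\{x>0\}}f$. Then $\hat u=\hat w_a/\alpha$ and $\hat m=f/\alpha$. Fix $\alpha\in S$ and choose $t=1/\psi(s)\le1/\psi(s_0)$.

For $x\le a$, subtracting (2) at time $t\wedge\tau_a$ from the definition of $e_t$ gives
$$|e_t(x)|\le(2\|u\|+t\|f\|)\,\mathbb P_x(\tau_a\le t).$$
The same bound is trivial for $x>a$. By (3) with parameter $2s$,
$$\mathbb P_x(\tau_a\le t)\le\min\{1,\ e^{4(K+1)}e^{-2s(a-x)}\}.$$
Hence $\|\hat e_t(\alpha)\|\le Ce^{-as}$, with $C$ independent of $\alpha$.

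On the other hand, $\int_0^tP_r(\alpha)f\,dr=(P_t(\alpha)-I)F(\alpha)^{-1}f$. So (6) reads
$$\alpha\,\hat e_t(\alpha)=(P_t(\alpha)-I)\big(\hat w_a(\alpha)-F(\alpha)^{-1}f\big).$$
Since $\|P_t(\alpha)\|\le e^{-1}$, we obtain (4).

**Condition (I).** Let $w$ be a solution with datum $0$, and fix $j$. By (4), Lemma 12 applies to $\mu(dy)=w(a-y,j)\,dy$ on $[0,a]$. So $w(\cdot,j)$ vanishes almost everywhere, and hence everywhere by left-continuity. Proposition 10 gives (I).

**The estimate (4) implies that $w$ is a solution.** Fix $x\le a$, $j\in E$ and a bounded stopping time $\rho\le\tau_a$. For $\alpha\in S$, put $v=F(\alpha)^{-1}f$. The pair $u=e^{\alpha x}v$, $m=e^{\alpha x}f$ has $e_t\equiv0$. Therefore
$$\mathbb E_{x,j}[e^{\alpha X_\rho}v(J_\rho)]-e^{\alpha x}v(j)-\mathbb E_{x,j}\int_0^\rho e^{\alpha X_r}f(J_r)\,dr=0 .$$
Replace $v$ by $\hat w_a(\alpha)$. Since $x\le a$ and $X_\rho\le a$, (4) shows that the error is at most $2C|\alpha|$.

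Extend $w$ by zero above $a$. The new expression is $\int e^{\alpha y}\mu(dy)$, where
$$\mu(dy)=\big(\mathbb E_{x,j}w(X_\rho-y,J_\rho)-w(x-y,j)\big)dy-\mathbb E_{x,j}\int_0^\rho1\{X_r\in dy\}f(J_r)\,dr .$$
This is a finite signed measure on $(-\infty,a]$. Lemma 12 gives $\mu(0,\infty)=0$. That equality is exactly (2) for $\bar w$ and $1_{\{x>0\}}f$.

**The inversion formula.** Apply (4) below $x$. It gives
$$G(\alpha)=\alpha^{-3}e^{\alpha x}\hat w_x(\alpha)+R(\alpha),\qquad R(\alpha)=O(|\alpha|^{-2})\text{ on }\Sigma .$$
Pointwise on $E$, the function $R$ is continuous on $\Sigma$ and holomorphic in its interior.

For the term $R$, dominated convergence removes the damping factor. The remaining integral runs over the boundaries of the two components of $\Sigma$, and vanishes by Cauchy's theorem.

For the first term, $e^{-\varepsilon\alpha^\gamma}$ decays faster than any exponential in $|\arg\alpha|\le\vartheta$. So $\Gamma_1$ can be deformed into the vertical segment joining the two corners of $\Sigma$. Letting $\varepsilon\downarrow0$ leaves
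$$\frac1{2\pi\mathrm i}\int_{s_0-\mathrm i\infty}^{s_0+\mathrm i\infty}\alpha^{-3}e^{\alpha x}\hat w_x(\alpha)\,d\alpha ,$$
which is the left side of (5). ∎

## 7. Proof of Corollary 4, and examples

*Proof of (i).* Split $\xi$ into two independent parts: a mean-zero process of unbounded variation with exponent $\psi$, and a compound Poisson process with drift. Then $\psi_0(s)=\psi(s)+O(s)$, so $\psi_0(s)/\psi(s)\to1$. Factoring the first part out of the expectation gives
$$\|P_t(\alpha)\|\le e^{t\operatorname{Re}\psi(\alpha)-t\psi(s)}\,\|P_t(s)\| .$$
By (C) and Gronwall's inequality, $\|P_t(s)\|\le e^{2c_2\psi_0(s)t}$ for large $s$. So (D) holds. Theorem 2 gives (A1), (A2) and (U), and Theorem 3 gives (I). ∎

*Proof of (ii).* Condition (C) holds with $c=1$ and $k=0$. For unbounded variation, apply (i) with $\xi=X-X_0$.

For bounded variation, $X_t-X_0\le dt$, where $d>0$ is the drift. Take $E=[0,1]$, $J_t=(J_0-t)^+$ and $g(j)=j$. Under $\mathbb P_{0,j}$ we have $\tau_d\ge1$, so $T_dg=0$ and (I) fails. ∎

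In Examples 1–3, $b$ and $q\ge0$ are bounded Borel functions on $E$. The kernel $\nu_j$ of downward jumps satisfies $\nu_j(y,\infty)\le\nu_*(y,\infty)$ for a fixed Lévy measure $\nu_*$. We consider MAPs that satisfy (M) and have $F(s)1(j)=\psi_j(s)$.

One such MAP is obtained from **any** unkilled right-continuous Borel strong Markov process $J$, by running the killed Lévy process with exponent $\psi_{J_t}$ at time $t$.

**Example 1: Gaussian part.** Let
$$\psi_j(s)=\tfrac12v(j)s^2+b(j)s+\int(e^{-sy}-1+sy1_{\{y\le1\}})\,\nu_j(dy)-q(j),$$
with $v$ Borel, bounded, and bounded away from $0$. Then (C) holds with $\psi_0(s)=s^2$, $c=v/2$ and
$$k(x,j)=b(j)-q(j)x+\int_{(0,1]}(y-x)^+\nu_j(dy)-\int_{(1,\infty)}(x\wedge y)\,\nu_j(dy).$$
Indeed, $|k(x,j)|\le C(1+x)+\int_{x\wedge1}^1\nu_*(z,\infty)\,dz$, and the last term is integrable in $x$.

Corollary 4(i) applies as soon as $X$ has an independent Brownian summand. This is automatic in the construction above. In general, the rest of $X$ may be correlated with $J$ and may jump together with it. The inversion formula (5) applies.

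**Example 2: an arbitrary exponent of unbounded variation.** Let $\psi_0$ have unbounded variation, let $\int(1\wedge y)\,\nu_*(dy)<\infty$, and let
$$\psi_j(s)=c(j)\psi_0(s)+b(j)s-\int(1-e^{-sy})\,\nu_j(dy)-q(j),\qquad0<c_1\le c\le c_2 .$$
Here $W_0(0+)=0$ and $W_0\in C^1(0,\infty)$ by [4], so $s/\psi_0(s)$ is the transform of $W_0'\ge0$. Thus (C) holds with
$$k(\cdot,j)=b(j)W_0'-W_0'*\big(\nu_j(\cdot,\infty)+q(j)\big).$$
In the construction above, $X$ has an independent summand with exponent $c_1\psi_0$. So a scale operator exists for every such modulator.

**Example 3: bounded variation.** Let $\int(1\wedge y)\,\nu_*(dy)<\infty$ and
$$\psi_j(s)=c(j)s-\int(1-e^{-sy})\,\nu_j(dy)-q(j),\qquad0<c_1\le c\le c_2 .$$
Then (C) holds with $\psi_0(s)=s$ and $k(x,j)=-\nu_j(x,\infty)-q(j)$. So (I) is the only obstruction.

This class contains the processes of [11], for which $T_a$ is shown there to be invertible on $C_0(E)$. In that case every point mass equals $\mu T_a$ for a finite signed measure $\mu$. Hence $T_a$ is injective on $\mathcal B$, and Theorem 1 applies.

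**Example 4: finite $E$.** In the setting of [3], conditions (A1), (A2) and (M) follow from the same properties of the finitely many underlying Lévy processes. Condition (I) holds because $T_x=e^{\Lambda x}$.

To check (U), put $m_j(t)=\mathbb E_{0,j}\Xi_a^1[0,t)$. By Lemma 7, each interval $[\rho_n,\rho_{n+1})$ from Lemma 6 has conditional mean mass at most $a$. Since $E$ is finite, the number of these intervals starting before time $1$ has finite mean. So $m_j(1)<\infty$. For $t\le1$, the Markov property gives
$$m_j(1)\ge\lfloor1/t\rfloor\;\mathbb P_{0,j}(J\equiv j\text{ on }[0,1])\;m_j(t).$$
Subadditivity of $\max_jm_j$ then gives (U). By Theorem 1(e), for $x>0$ the resulting operator $W(x)$ is the scale matrix of Ivanovs and Palmowski.
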